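\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Eup}{\overline{\mathcal{E}}}
\newcommand{\Elow}{\underline{\mathcal{E}}}
\newcommand{\Jsub}{\underline{\mathcal{J}}}
\newcommand{\Jsup}{\overline{\mathcal{J}}}
\newcommand{\USC}{\mathrm{USC}_b}
\newcommand{\LSC}{\mathrm{LSC}_b}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
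\newcommand{\eps}{\varepsilon}

\title{\bf Perron's method for semilinear path dependent PDEs\\
without optimal stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ren's theorem that the supremum of the viscosity
subsolutions of a semilinear path dependent PDE is a continuous viscosity
solution. The theory of optimal stopping is replaced by Lusin's theorem. It
provides a lower semicontinuous supermartingale which dominates a given process
outside a compact set, and this one barrier serves for both halves of Perron's
method. It also yields the comparison result for semicontinuous solutions,
without regularization and for every continuous generator which is Lipschitz in
the unknown and its gradient.
\end{abstract}

\section{Introduction}

Viscosity solutions of path dependent PDEs were defined by Ekren, Keller, Touzi
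and Zhang \cite{EKTZ} by means of test functions which touch the solution in
mean. The classical theory \cite{CIL} finds its points of contact by maximizing
over compact neighborhoods. The path space has no such neighborhoods, and in
\cite{EKTZ} and its sequels contact points come from an optimal stopping problem
under a nonlinear expectation.

For semilinear equations, comparison of continuous solutions was proved in
\cite{EKTZ} through backward SDEs, and by Ren, Touzi and Zhang \cite{RTZ} through
punctual differentiability. Ren \cite{Ren} then carried out Perron's method, in
the form given to it by Ishii \cite{Ishii}. Since this method deals with
semicontinuous functions, he had to solve the stopping problem for semicontinuous
obstacles, which he did with a Doob--Meyer and a Skorokhod decomposition. His
proof of the supersolution property also needs a reduction to hitting times, an
inf-convolution, and a continuity estimate for exit times. Comparison of
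semicontinuous solutions is reduced to \cite{RTZ} by a further regularization.
Later, Ren and Rosestolato \cite{RR} developed Perron's method for fully nonlinear
equations. They modify the definition of solution by randomizing the stopping
time, and rely on weak compactness and measurable selection.

We keep the definition of \cite{Ren}, and observe that no stopping problem has to
be solved. Suppose that a bounded process $X$ loses value in mean between time $0$
and a stopping time $H$. By Lusin's theorem, $H$ and $X_H$ are continuous on a
compact set of paths of almost full measure. Replace $X_H$ by $\sup X$ off this
set, and let $V$ be the conditional upper expectation of the result. Then $V$ is a
lower semicontinuous supermartingale, it starts below $X$, and up to time $H$ it
can be below $X$ only on a compact set. If $X$ is upper semicontinuous, then $X-V$
attains its maximum, and this gives the subsolution property. For the
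supersolution property, $-V$ plus a linear function is the bump that Perron's
method requires. We place it only on the continuations of a single point. This is
allowed because semijets look only at the future, and it removes any need for the
bump to be continuous.

The existence theorem of \cite{Ren} takes comparison as a hypothesis. We prove it
in Sections \ref{sec:perron} and \ref{sec:barrier}, using only basic measure
theory, Girsanov's theorem and the strong Markov property. In Section
\ref{sec:comparison} we show that the comparison hypothesis always holds. That
section alone uses one more result, the existence theorem of Pardoux and Peng
\cite{PP} for Lipschitz backward SDEs. We neither use nor reprove the optimal
stopping theorem of \cite{Ren}.

Several ingredients are borrowed. The outline of Section \ref{sec:perron} is that
of \cite{Ishii,CIL}. The use of Fatou's lemma in Lemma \ref{lem:move}, and the
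idea of building the bump from a conditional nonlinear expectation, are from
\cite{Ren}. Semicontinuous supermartingales serve as barriers in the stochastic
Perron method of Bayraktar and S\^{\i}rbu \cite{BS}. The plan of Section
\ref{sec:comparison}, a partial comparison followed by a regular approximation of
a backward SDE, is that of \cite{EKTZ}. For other notions of solution, maxima on
the path space have been obtained from prescribed compact subsets
\cite{Lukoyanov,TZ} or from smooth variational principles \cite{CR,Zhou}. To our
knowledge, the barrier of Theorem \ref{thm:barrier} and its use in place of
optimal stopping are new. Its construction relies on the measures being dominated,
and we make no claim about fully nonlinear equations.

Sections \ref{sec:prelim} and \ref{sec:def} fix the notation and the notion of
solution, and Section \ref{sec:main} states the two theorems. They are proved in
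Sections \ref{sec:perron} and \ref{sec:comparison}. The barrier is constructed in
Section \ref{sec:barrier}, which depends only on Section \ref{sec:prelim}.

\section{Preliminary}\label{sec:prelim}

Fix $T>0$. Let $\Omega:=\{\omega\in C([0,T];\R^d):\omega_0=0\}$, with the uniform
norm $\|\cdot\|$, the canonical process $B$, its raw filtration $(\cF_t)$ and the
Wiener measure $\PP_0$. We write $\cT$ for the stopping times with values in
$[0,T]$, $\cT^+$ for those with values in $(0,T]$, and
$\cT_H:=\{\tau\in\cT:\tau\le H\}$. On $\Theta:=[0,T]\times\Omega$ we use Dupire's
pseudo-distance \cite{Dupire},
\[
\dd(\theta,\theta'):=|t-t'|+\|\omega_{t\wedge\cdot}-\omega'_{t'\wedge\cdot}\|,
\qquad \theta=(t,\omega),\ \theta'=(t',\omega'),
\]
and we identify points at distance zero. Thus $\Theta$ is a separable metric
space, whose origin is denoted by $0$. A \emph{process} is a Borel function on
$\Theta$, that is, a progressively measurable one. The bounded upper and lower
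semicontinuous (u.s.c., l.s.c.) functions on $\Theta$ form the classes $\USC$ and
$\LSC$. The u.s.c.\ and l.s.c.\ envelopes of a bounded function $w$ are $w^*$ and
$w_*$.

For $\theta=(t,\omega)$ and $\eta=(s,\omega')$ with $s\le T-t$, put
\[
(\omega\otimes_t\omega')_r:=\omega_{r\wedge t}+\omega'_{(r-t)^+},\qquad
\theta\otimes\eta:=(t+s,\omega\otimes_t\omega').
\]
These expressions are continuous in $(\theta,\omega')$ and in $(\theta,\eta)$
respectively, and $\eta\mapsto\theta\otimes\eta$ is an isometry. Random variables
and processes are shifted by $\zeta^\theta(\omega'):=\zeta(\omega\otimes_t\omega')$
and $X^\theta(\eta):=X(\theta\otimes\eta)$.

Let $H\in\cT$. The events $\{t<H\}$ and $\{t=H\}$ belong to $\cF_t$, so they
depend only on the path up to time $t$. Hence
\[
\Theta_H:=\{(t,\omega):t\le H(\omega)\}
\]
is a well defined subset of $\Theta$. If $t<H(\omega)$, the remaining time
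$H[\theta]:=H^\theta-t$ belongs to $\cT^+$, and
$\theta\otimes\Theta_{H[\theta]}\subset\Theta_H$. For $0<\delta\le T$ let
$\sigma_\delta:=\inf\{s:s+|B_s|\ge\delta\}\in\cT^+$. Then
$\sigma_\delta\le\delta$, and $\Theta_{\sigma_\delta}$ lies within distance
$2\delta$ of the origin.

Fix $L\ge0$. Let $\cP$ be the set of measures
\[
d\PP_\mu:=\exp\Big(\int_0^T\mu_t\cdot dB_t-\frac12\int_0^T|\mu_t|^2dt\Big)d\PP_0,
\]
where $\mu$ is an $\R^d$-valued process with $|\mu|\le L$. Put
$\Eup:=\sup_{\PP\in\cP}\E^\PP$ and $\Elow:=\inf_{\PP\in\cP}\E^\PP$. The densities
are bounded in $L^2(\PP_0)$, so for some constant $C$,
\begin{equation}\label{eq:L2}
\Eup[|\zeta|]\le C\|\zeta\|_2,\qquad\text{where }\|\zeta\|_2:=\|\zeta\|_{L^2(\PP_0)}.
\end{equation}
We note two consequences. First, for uniformly bounded $\zeta_n$ and bounded
$\zeta$,
\begin{equation}\label{eq:fatou}
\limsup_n\zeta_n\le\zeta\quad\Longrightarrow\quad
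\limsup_n\Eup[\zeta_n]\le\Eup[\zeta],
\end{equation}
because $\|(\zeta_n-\zeta)^+\|_2\to0$. Second, $\Elow[H]>0$ for $H\in\cT^+$,
because $\Eup[\one_{\{H<r\}}]\le\frac12$ for small $r>0$.

A bounded process $V$ will be called a \emph{supermartingale} if
\[
\Eup[V^\theta_\tau]\le V(\theta)\qquad
\text{for all }\theta=(t,\omega)\in\Theta\text{ and }\tau\in\cT_{T-t}.
\]

\section{Definition of viscosity solutions}\label{sec:def}

The equation under study is
\begin{equation}\label{eq:PPDE}
-\partial_tu-\tfrac12\operatorname{tr}\partial^2_{\omega\omega}u
-F(\cdot,u,\partial_\omega u)=0\qquad\text{on }[0,T)\times\Omega.
\end{equation}
We follow the semijet formulation of \cite{RTZ,Ren}. For
$(\alpha,\beta)\in\R\times\R^d$ let
$\ell^{\alpha,\beta}_s:=\alpha s+\beta\cdot B_s$. Note that
$\ell^{\alpha,\beta}(\theta\otimes\eta)=\ell^{\alpha,\beta}(\theta)+\ell^{\alpha,\beta}(\eta)$.

\begin{defn}
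Let $u$ be a bounded process and $\theta=(t,\omega)$ with $t<T$. The subjet
$\Jsub u(\theta)$ is the set of pairs $(\alpha,\beta)$ for which there is a
\emph{localizing time} $H\in\cT^+$, $H\le T-t$, such that
\[
\Eup\big[u^\theta_\tau-\ell^{\alpha,\beta}_\tau\big]\le u(\theta)
\qquad\text{for all }\tau\in\cT_H.
\]
The superjet is $\Jsup u(\theta):=-\Jsub(-u)(\theta)$. We call $u$ a (viscosity)
\emph{subsolution} of \eqref{eq:PPDE} if, at every such $\theta$,
\[
\alpha+F(\theta,u(\theta),\beta)\ge0\qquad
\text{for all }(\alpha,\beta)\in\Jsub u(\theta).
\]
It is a \emph{supersolution} if the reverse inequality holds for all
$(\alpha,\beta)\in\Jsup u(\theta)$, and a \emph{solution} if it is both.
\end{defn}

\begin{rem}\label{rem:jets}
The following facts are immediate from the definition.

(i) A localizing time may be replaced by any smaller element of $\cT^+$.

(ii) If $u\le w$ and $u(\theta)=w(\theta)$, then
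$\Jsub w(\theta)\subset\Jsub u(\theta)$.

(iii) Let $H\in\cT^+$, $H\le T-t$, and let $W$ satisfy $\Eup[W_\tau]\le W_0$ for
all $\tau\in\cT_H$. If $u^\theta\le\ell^{\alpha,\beta}+W$ on $\Theta_H$, with
equality at the origin, then $(\alpha,\beta)\in\Jsub u(\theta)$.
\end{rem}

\section{Main results}\label{sec:main}

\subsection{Comparison of semicontinuous solutions}

\begin{assum}\label{ass:F}
The generator $F:\Theta\times\R\times\R^d\to\R$ is continuous in $\theta$, and
\[
|F(\theta,y,z)-F(\theta,y',z')|\le L|y-y'|+L|z-z'|.
\]
\end{assum}

Such an $F$ is jointly continuous. No bound or integrability is required of
$F(\cdot,0,0)$.

\begin{thm}\label{thm:comparison}
Under Assumption \ref{ass:F}, let $u\in\USC$ be a subsolution and $v\in\LSC$ a
supersolution of \eqref{eq:PPDE}, with $u_T\le v_T$. Then $u\le v$ on $\Theta$.
\end{thm}

This contains \cite[Theorem 4.5]{Ren}, where the continuity of $F$ in $\theta$ is
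in addition required to be uniform in $z$.

\subsection{Existence by Perron's method}

\begin{thm}\label{thm:perron}
Let Assumption \ref{ass:F} hold, and let $F$ be non-decreasing in $y$. Let
$\underline u\in\USC$ be a subsolution and $\overline v\in\LSC$ a supersolution of
\eqref{eq:PPDE}, with $\underline u\le\overline v$ and
$(\underline u_*)_T=(\overline v^*)_T=\xi$. Put
\[
\cD:=\{\phi\in\USC:\ \phi\text{ is a subsolution and }
\underline u\le\phi\le\overline v\},\qquad u:=\sup_{\phi\in\cD}\phi.
\]
Then $u$ is a continuous viscosity solution of \eqref{eq:PPDE}, and $u_T=\xi$.
\end{thm}

\begin{rem}
(i) This is \cite[Theorem 4.8]{Ren}, with the comparison hypothesis removed. The
condition $\underline u\le\overline v$ says exactly that $\cD\neq\emptyset$. It is
implicit in \cite{Ren}, and it cannot be dropped: take $F=0$, $\overline v=0$ and
$\underline u=\one_{\{t=T\}}$.

(ii) We use only two properties of the set of values allowed for $\mu$. It is
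bounded, and for each $z$ it contains a vector $\mu$ with $\mu\cdot z\ge L|z|$.
The proofs therefore also apply if $\mu$ is bounded by $L$ componentwise, as in
\cite{EKTZ}.
\end{rem}

\section{Perron's method}\label{sec:perron}

In this section the hypotheses of Theorem \ref{thm:perron} are in force. The
theorem follows from two propositions.

\begin{prop}\label{prop:sub}
The envelope $u^*$ is a subsolution, and $u=u^*\in\cD$.
\end{prop}

\begin{prop}\label{prop:super}
The envelope $u_*$ is a supersolution.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:perron}]
From $\underline u\le u\le\overline v$ we get $(u^*)_T\le\xi\le(u_*)_T$. By the two
propositions and comparison, $u^*\le u_*$. Hence $u=u^*=u_*$ is a continuous
solution, and $u_T=\xi$.
\end{proof}

\subsection{Barriers and contact points}

Our main tool is the following result, proved in Section \ref{sec:barrier}.

\begin{thm}[Barrier]\label{thm:barrier}
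Let $H\in\cT$, and let $X$ be a process, defined and bounded on $\Theta_H$, such
that $X_0>\Eup[X_H]$. Then there are a supermartingale $V\in\LSC$ with
$V\ge\inf_{\Theta_H}X$, and a compact set $K\subset\Theta_H$, such that
\begin{equation}\label{eq:barrier}
0\ \in\ \{\theta\in\Theta_H:X(\theta)>V(\theta)\}\ \subset\ K\cap\{t<H\}.
\end{equation}
\end{thm}

\begin{cor}[Contact point]\label{cor:contact}
If moreover $X$ is u.s.c.\ on $\Theta_H$, there are a supermartingale $W\in\LSC$
and a point $\theta^*=(t^*,\omega^*)$ with $t^*<H(\omega^*)$ such that
\[
X\le W\ \text{ on }\Theta_H\qquad\text{and}\qquad
X(\theta^*)=W(\theta^*)>\inf_{\Theta_H}X.
\]
\end{cor}

\begin{proof}
The u.s.c.\ function $X-V$ attains its maximum $m$ over $K$ at some $\theta^*$. By
\eqref{eq:barrier}, $m$ is positive, it is the maximum over all of $\Theta_H$, and
$t^*<H(\omega^*)$. Take $W:=V+m$.
\end{proof}

The next lemma turns a subjet into the strict inequality that the barrier needs,
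at a nearby point.

\begin{lem}\label{lem:move}
Let $w\in\USC$, $(\alpha,\beta)\in\Jsub w(\theta)$ and $a>\alpha$, and let $O$ be a
neighborhood of $\theta$. Let $w^n\le w$ be uniformly bounded processes, and let
$\theta^n=(t^n,\omega^n)\to\theta$ with $w^n(\theta^n)\to w(\theta)$. Then there
are $n$ and $H\in\cT^+$ such that $t^n+H<T$, $\theta^n\otimes\Theta_H\subset O$,
and
\[
X:=(w^n)^{\theta^n}-\ell^{a,\beta}\quad\text{is bounded on }\Theta_H
\text{ and satisfies}\quad X_0>\Eup[X_H].
\]
\end{lem}

\begin{proof}
Choose $\delta<(T-t)/2$ such that $O$ contains the ball of radius $3\delta$ about
$\theta$, and choose a localizing time $H\le\sigma_\delta$ for $(\alpha,\beta)$.
All the assertions except the last inequality hold as soon as
$\dd(\theta^n,\theta)<\delta$. Since $w^n\le w$ and $w$ is u.s.c., we have
$\limsup_n(w^n)^{\theta^n}_H\le w^\theta_H$ on $\Omega$. By \eqref{eq:fatou},
\[
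\limsup_n\Eup\big[(w^n)^{\theta^n}_H-\ell^{a,\beta}_H\big]
\le\Eup\big[w^\theta_H-\ell^{a,\beta}_H\big]
\le w(\theta)-(a-\alpha)\Elow[H]<\lim_nw^n(\theta^n).
\]
So every large $n$ will do.
\end{proof}

\subsection{Subsolution property}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
Suppose that $(\alpha,\beta)\in\Jsub u^*(\theta)$ and
$\alpha+F(\theta,u^*(\theta),\beta)<0$. As $F$ is continuous and non-decreasing in
$y$, the function $F(\cdot,u^*,\beta)$ is u.s.c. So there are $a>\alpha$ and a
neighborhood $O$ of $\theta$ on which $a+F(\cdot,u^*,\beta)<0$.

Choose $\phi^n\in\cD$ and $\theta^n\to\theta$ with
$\phi^n(\theta^n)\to u^*(\theta)$. Lemma \ref{lem:move}, with $w=u^*$ and
$w^n=\phi^n$, gives $n$ and $H$ such that Corollary \ref{cor:contact} applies to
$X=(\phi^n)^{\theta^n}-\ell^{a,\beta}$. Let $\eta$ be the contact point, $W$ the
supermartingale, and $\theta':=\theta^n\otimes\eta\in O$. Then
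\[
(\phi^n)^{\theta'}\le\ell^{a,\beta}+\big(\ell^{a,\beta}(\eta)+W^\eta\big)
\quad\text{on }\Theta_{H[\eta]},
\]
with equality at the origin. By Remark \ref{rem:jets}(iii),
$(a,\beta)\in\Jsub\phi^n(\theta')$. Since $\phi^n$ is a subsolution, we reach the
contradiction
\[
0\le a+F(\theta',\phi^n(\theta'),\beta)\le a+F(\theta',u^*(\theta'),\beta)<0.
\]

Thus $u^*$ is a subsolution. Since
$(u^*)_T\le\xi\le\underline u_T\le\overline v_T$, comparison gives
$u^*\le\overline v$. Hence $u^*\in\cD$, and so $u^*=u$.
\end{proof}

\subsection{Supersolution property}

\begin{proof}[Proof of Proposition \ref{prop:super}]
{\bf 1.} Suppose that $(\alpha,\beta)\in\Jsup u_*(\theta)$ and
$\alpha+F(\theta,u_*(\theta),\beta)>0$. As $F(\cdot,u_*,\beta)$ is l.s.c., there
are $a<\alpha$ and a neighborhood $O$ of $\theta$ such that
\begin{equation}\label{eq:strict}
a+F(\cdot,u_*,\beta)>0\quad\text{on }O.
\end{equation}
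Choose $\theta^n\to\theta$ with $u(\theta^n)\to u_*(\theta)$. Apply Lemma
\ref{lem:move} to $w=-u_*$, $w^n=-u$, the subjet $(-\alpha,-\beta)$ and the number
$-a$. We obtain a point $\hat\theta=(\hat t,\hat\omega)$ and $H\in\cT^+$ such that
$\hat t+H<T$, $\hat\theta\otimes\Theta_H\subset O$, and Theorem \ref{thm:barrier}
applies to $X:=\ell^{a,\beta}-u^{\hat\theta}$. With the resulting $V$ and $K$,
define $\varphi:=\ell^{a,\beta}-V$ and
\[
U(\hat\theta\otimes\eta):=u(\hat\theta\otimes\eta)\vee\varphi(\eta)
\quad\text{for }\eta\in\Theta_H,\qquad U:=u\quad\text{elsewhere}.
\]
Since $\varphi-u^{\hat\theta}=X-V$, \eqref{eq:barrier} shows that
$U(\hat\theta)>u(\hat\theta)$, and that $U=u$ outside the compact set
$\hat\theta\otimes K$. The restriction of $U$ to this set is bounded and u.s.c.,
and $U\ge u\in\USC$. Therefore $U\in\USC$. Also $U_T=u_T$, because $\hat t+H<T$.

\medskip\noindent
{\bf 2.} We show that $U$ is a subsolution. Let
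$(\alpha',\beta')\in\Jsub U(\theta')$. If $U(\theta')=u(\theta')$, the required
inequality follows from Remark \ref{rem:jets}(ii) and Proposition \ref{prop:sub}.
Otherwise, by \eqref{eq:barrier}, $\theta'=\hat\theta\otimes\eta$ with
$\eta\in\{t<H\}$, and $U^{\theta'}\ge\varphi^\eta$ on $\Theta_{H[\eta]}$ with
equality at the origin. Let $\tau\le H[\eta]$ be a localizing time for
$(\alpha',\beta')$. Since $V$ is a supermartingale, every $\PP\in\cP$ satisfies
\[
\varphi(\eta)\ \ge\ \E^\PP\big[\varphi^\eta_\tau-\ell^{\alpha',\beta'}_\tau\big]
\ \ge\ \varphi(\eta)+\E^\PP\big[(a-\alpha')\tau+(\beta-\beta')\cdot B_\tau\big].
\]
Take $\PP=\PP_\mu$ with a constant $\mu$ such that
$\mu\cdot(\beta-\beta')\ge L|\beta-\beta'|$. As $\E^\PP[B_\tau]=\mu\,\E^\PP[\tau]$
and $\E^\PP[\tau]>0$, we get $\alpha'\ge a+L|\beta-\beta'|$. The Lipschitz
condition, the monotonicity of $F$ and \eqref{eq:strict} now give
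\[
\alpha'+F(\theta',U(\theta'),\beta')\ge a+F(\theta',U(\theta'),\beta)
\ge a+F(\theta',u_*(\theta'),\beta)>0.
\]

\noindent
{\bf 3.} Since $U_T=u_T\le\overline v_T$, comparison gives $U\le\overline v$. Thus
$U\in\cD$, which contradicts $U(\hat\theta)>u(\hat\theta)$.
\end{proof}

\section{Comparison result}\label{sec:comparison}

Here only Assumption \ref{ass:F} is in force. From Section \ref{sec:perron} we use
only Corollary \ref{cor:contact}.

\subsection{Partial comparison}

Call a process $Z$ \emph{elementary} if
$Z=\sum_{i<N}z_i\one_{[t_i,t_{i+1})}$, where $0=t_0<\dots<t_N=T$ and each $z_i$ is
a bounded continuous $\R^d$-valued function of $\omega_{t_i\wedge\cdot}$. Then
$\int Z\cdot dB$ is a finite sum, defined for every path. Given $y\in\R$, the
equation
\begin{equation}\label{eq:forward}
Y_t=y-\int_0^tF(s,B,Y_s,Z_s)\,ds+\int_0^tZ_s\cdot dB_s
\end{equation}
is, path by path, a Lipschitz ODE, and has a unique solution $Y$. If
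$\omega^k\to\omega$, then $Z_s(\omega^k)\to Z_s(\omega)$ boundedly, and the last
integral converges uniformly in $t$. By dominated convergence and Gronwall's
lemma, $Y(\omega^k)\to Y(\omega)$ uniformly. Hence $Y$ is continuous on $\Theta$.
Put
\[
H_n:=T\wedge\inf\{t:|B_t|+|F(t,B,0,0)|\ge n\}\in\cT.
\]
By Gronwall's lemma, $Y$ is bounded on $\Theta_{H_n}$. For each $\omega$ we have
$H_n(\omega)=T$ for all large $n$.

\begin{lem}\label{lem:partial}
Let $u\in\USC$ be a subsolution and $v\in\LSC$ a supersolution. Let $Y$ solve
\eqref{eq:forward} with $Z$ elementary, and put $H:=H_n$ and $\lambda:=L+1$. Then
\[
u_0-y\le e^{\lambda T}\,\Eup\big[(u-Y)^+_H\big],\qquad
y-v_0\le e^{\lambda T}\,\Eup\big[(Y-v)^+_H\big].
\]
\end{lem}

\begin{proof}
The second inequality is the first one for $-v$, $-Y$ and the generator
$-F(\theta,-y,-z)$. Suppose that the first one fails. Then Corollary
\ref{cor:contact} applies to $X_t:=e^{\lambda t}(u-Y)^+_t$ and gives $\theta^*$
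and $W$. As $X(\theta^*)>\inf X\ge0$, the number $m:=(u-Y)(\theta^*)$ is positive.
The process $\widetilde W:=e^{-\lambda t^*}W^{\theta^*}$ is l.s.c.,
$\widetilde W_0=m$, and
\[
u^{\theta^*}_s\le Y^{\theta^*}_s+e^{-\lambda s}\widetilde W_s
\quad\text{on }\Theta_{H[\theta^*]},
\]
with equality at the origin. Put $\beta:=Z(\theta^*)$ and
$f:=F(\theta^*,Y(\theta^*),\beta)$. For small $\delta$ we have
$Z^{\theta^*}=\beta$ on $\Theta_{\sigma_\delta}$. By the continuity of $F$ and $Y$
and the lower semicontinuity of $\widetilde W$, we may also assume that, on
$\Theta_{\sigma_\delta}$,
\[
Y^{\theta^*}_s\le Y(\theta^*)-\Big(f-\frac m3\Big)s+\beta\cdot B_s,\qquad
e^{-\lambda s}\widetilde W_s\le\widetilde W_s-\Big(\lambda m-\frac m3\Big)s.
\]
Remark \ref{rem:jets}(iii), applied to $Y(\theta^*)+\widetilde W$ and
$H[\theta^*]\wedge\sigma_\delta$, shows that
$(-f-\lambda m+\frac23m,\beta)\in\Jsub u(\theta^*)$. Therefore
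\[
0\le-f-\lambda m+\tfrac23m+F(\theta^*,Y(\theta^*)+m,\beta)
\le\big(L-\lambda+\tfrac23\big)m<0,
\]
which is absurd.
\end{proof}

\subsection{The general case}

Let $\mathbb H^2$ be the space of progressively measurable processes which are
square integrable for $dt\otimes d\PP_0$. The elementary processes are dense in
it, since simple processes are dense, and bounded continuous functions of
$\omega_{t\wedge\cdot}$ are dense in $L^2(\cF_t,\PP_0)$.

We shall use the following theorem of Pardoux and Peng \cite{PP}. Let
$g(t,\omega,y,z)$ be progressively measurable and uniformly Lipschitz in $(y,z)$,
with $g(\cdot,0,0)\in\mathbb H^2$, and let $\zeta\in L^2(\cF_T,\PP_0)$. Then, in
the $\PP_0$-augmented filtration, there are $\bar Y,\bar Z\in\mathbb H^2$, with
$\bar Y$ continuous, such that
\[
\bar Y_t=\zeta+\int_t^Tg(s,B,\bar Y_s,\bar Z_s)\,ds-\int_t^T\bar Z_s\cdot dB_s,
\qquad 0\le t\le T,\quad\PP_0\text{-a.s.}
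\]

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
It suffices to prove $u_0\le v_0$. Indeed, for $t<T$ the shifts $u^\theta$ and
$v^\theta$ satisfy the same hypotheses, with horizon $T-t$ and generator
$F(\theta\otimes\cdot,y,z)$.

Fix $H=H_n$, and solve the backward equation with $g:=\one_{\{t<H\}}F$ and
$\zeta:=v_H$. Conditioning on $\cF_H$ gives $\bar Y_H=v_H$. The value
$y:=\bar Y_0$ is deterministic, and $(\bar Y,\bar Z)$ satisfies \eqref{eq:forward}
on $[0,H]$. Let $Y$ solve \eqref{eq:forward} with this $y$ and an elementary $Z$.
By Gronwall's lemma,
\[
|Y_H-v_H|\le e^{LT}\Big(L\int_0^T|Z_s-\bar Z_s|\,ds
+\sup_{t\le T}\Big|\int_0^t(Z_s-\bar Z_s)\cdot dB_s\Big|\Big).
\]
By Doob's inequality, $\|Y_H-v_H\|_2\to0$ as $Z\to\bar Z$ in $\mathbb H^2$. Adding
the two inequalities of Lemma \ref{lem:partial} and using \eqref{eq:L2}, we get
\[
u_0-v_0\le Ce^{\lambda T}\big(\|(u-v)^+_H\|_2+2\|Y_H-v_H\|_2\big).
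\]
Letting $Z\to\bar Z$, we obtain $u_0-v_0\le Ce^{\lambda T}\|(u-v)^+_{H_n}\|_2$.
The right side tends to $0$ as $n\to\infty$ by bounded convergence, since
$u_T\le v_T$.
\end{proof}

\section{Construction of the barrier}\label{sec:barrier}

We need one half of the dynamic programming principle. As in Bouchard and Touzi
\cite{BT}, lower semicontinuity lets a countable covering take the place of
measurable selection.

\begin{lem}\label{lem:value}
If $\zeta:\Omega\to\R$ is bounded and l.s.c., then
$V(\theta):=\Eup[\zeta^\theta]$ belongs to $\LSC$ and is a supermartingale.
\end{lem}

\begin{proof}
Each function $V^\mu(\theta):=\E^{\PP_\mu}[\zeta^\theta]$ is l.s.c.\ by Fatou's
lemma, hence so is $V=\sup_\mu V^\mu$. For each rational $q$, the cover of
$\{V>q\}$ by the open sets $\{V^\mu>q\}$ has a countable subcover. Thus
$V=\sup_kV^{\mu^k}$ for some sequence $(\mu^k)$.

Fix $\theta$, $\tau\in\cT_{T-t}$, $\PP_\mu\in\cP$ and $\eps>0$. Put
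$\theta_\tau:=\theta\otimes(\tau,B)$ and $B':=B_{(\tau+\cdot)\wedge T}-B_\tau$.
Let $\kappa$ be the least $k$ such that
$V^{\mu^k}(\theta_\tau)>V(\theta_\tau)-\eps$. It is $\cF_\tau$-measurable, so
\[
\nu_s:=\mu_s\one_{\{s<\tau\}}+\mu^\kappa_{s-\tau}(B')\one_{\{s\ge\tau\}}
\]
is an admissible drift. Under $\PP_0$ and given $\cF_\tau$, the process $B'$ is a
Brownian motion on $[0,T-\tau]$. Splitting the density of $\PP_\nu$ at time
$\tau$, we see that $\PP_\nu=\PP_\mu$ on $\cF_\tau$. We also see that, under
$\PP_\nu$ and given $\cF_\tau$, the law of $B'$ on $[0,T-\tau]$ is
$\PP_{\mu^\kappa}$. Since $\zeta^\theta=\zeta^{\theta_\tau}(B')$, it follows that
\[
V(\theta)\ge\E^{\PP_\nu}[\zeta^\theta]
=\E^{\PP_\mu}\big[V^{\mu^\kappa}(\theta_\tau)\big]
\ge\E^{\PP_\mu}[V^\theta_\tau]-\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Let $M:=\sup_{\Theta_H}X$. The functions $H$ and $X_H$ are Borel on the Polish
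space $\Omega$. By Lusin's theorem, there are compact sets $A\subset\Omega$, with
$\PP_0(A^c)$ arbitrarily small, on which both restrict to continuous functions. By
\eqref{eq:L2}, we can choose $A$ such that
\[
\zeta:=X_H\one_A+M\one_{A^c}\qquad\text{satisfies}\qquad\Eup[\zeta]<X_0.
\]
Since $A$ is closed and $X_H\le M$, the function $\zeta$ is l.s.c. Let $V$ be the
supermartingale of Lemma \ref{lem:value}. Then $V\ge\inf_{\Theta_H}X$ and
$V_0<X_0$. Let $K$ be the image in $\Theta$ of the compact set
\[
\{(t,\omega)\in[0,T]\times A:\ t\le H(\omega)\}.
\]

It remains to check the inclusion in \eqref{eq:barrier}. Let
$\theta=(t,\omega)\in\Theta_H$, and let $\bar\omega$ be any path which agrees with
$\omega$ on $[0,t]$. If $t=H(\omega)$, then
$\zeta(\bar\omega)\ge X_H(\bar\omega)=X(\theta)$. If $\theta\notin K$, then
$\bar\omega\notin A$, because $t\le H(\bar\omega)$ and $(t,\bar\omega)$ is the same
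point of $\Theta$ as $\theta$; so $\zeta(\bar\omega)=M\ge X(\theta)$. In both
cases $\zeta^\theta\ge X(\theta)$ on $\Omega$, and therefore
$V(\theta)\ge X(\theta)$.
\end{proof}

\end{document}
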